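\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\br}{\langle}
\newcommand{\kt}{\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Spectral criteria for the coexistence of non-Hermitian observables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Several non-Hermitian operators with real spectra describe one quantum system only if they share a Hilbert-space metric, and such a metric is known not to exist in general. We identify the obstruction. For $N$ by $N$ matrices, one of which is non-degenerate, a shared metric exists if and only if every formally Hermitian polynomial in them of degree at most {\em four} is diagonalizable with real spectrum. For degenerate spectra no fixed degree suffices: the degree needed is at most $2N-1$, and it exceeds $\sqrt N/5$ for $N\ge100$. At $N=\infty$ two compact operators can pass the tests of all degrees and still share no bounded metric. We also prove that a family of $N$ by $N$ matrices shares a metric whenever every $N+1$ of them do, and that this number is optimal.

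\section{Introduction}

In the quasi-Hermitian \cite{Geyer} and ${\cal PT}$-symmetric \cite{Carl,ali} formulations of quantum mechanics, the observables are first defined in an auxiliary Hilbert space ${\cal H}^{(F)}$. They become self-adjoint only in another space ${\cal H}^{(S)}$, whose inner product is specified by a metric $\Theta$. A single matrix admits a metric precisely when it is diagonalizable with real spectrum.

Znojil, Semor\'adov\'a, R\r{u}\v{z}i\v{c}ka, Moulla and Leghrib \cite{source} pointed out that two such matrices need not admit the {\em same} metric. They compared the numbers of equations and unknowns, and they analyzed the first order of perturbation theory. Znojil \cite{Z25} later showed that a non-degenerate pair is compatible if and only if the overlap matrix of its two eigenbases can be rescaled to a unitary one. A recent account is given in \cite[Sec.~B.2.2]{Wang}. These conditions are equations for the unknown metric. They do not say whether an incompatibility must show up in the spectrum of some would-be observable.

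This question has predecessors in matrix theory. Lax \cite{Lax} found $3$ by $3$ matrices which are not simultaneously symmetrizable, although all of their real linear combinations are diagonalizable with real spectra. At $N=2$ this cannot happen \cite{Strang}. The closest positive result known to us is due to Al Ahmadieh \cite{AA}, building on work with Vinzant \cite{AV}. If the graph of a matrix $B$ is strongly connected and $\det(\diag(x_1,\dots,x_N)+B)$ is real stable, then $B$ is diagonally similar to a Hermitian matrix. For a non-degenerate $A$ this amounts to testing all operators $f(A)+B$, i.e., polynomials of degree up to $N-1$.

We shall show that, with non-commutative polynomials, degree four is enough for every $N$ and for any number of observables, without any irreducibility assumption. We shall also show that non-degeneracy and finite dimension are both essential. The counterexamples extend the no-go result of \cite{source}, and Lax's degree-one example, to every degree.

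The notation is fixed in section \ref{s2}. The quartic criterion is proved in subsection \ref{s31}, and its counterpart for arbitrary spectra in subsection \ref{s32}. The counterexamples follow in section \ref{s4}. In section \ref{s5} we determine how many observables must be examined together. Section \ref{s6} is a summary.

\section{A brief outline of the formalism\label{s2}}

\subsection{Shared metrics {\it in nuce}}

Except in subsection \ref{s43}, ${\cal H}^{(F)}=\C^N$. A finite family $\Lambda_0,\Lambda_1,\dots$ is {\em compatible} if there is a positive definite $\Theta$ such that
\begin{equation}
\Lambda_k^\dagger\,\Theta=\Theta\,\Lambda_k\qquad\mbox{for all }k.
\label{qh}
\end{equation}
Equivalently, one Dyson map $\Omega$, with $\Theta=\Omega^\dagger\Omega$, makes all of the $\Omega\Lambda_k\Omega^{-1}$ Hermitian. Compatibility is preserved by simultaneous similarities, by direct sums and by restrictions to invariant subspaces.

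\subsection{Composite observables {\it in nuce}}

Let $\F$ be the algebra of complex polynomials in non-commuting variables $x_0,x_1,\dots$, and let $\F_d$ consist of those of degree at most $d$. The involution $p\mapsto p^*$ reverses the words and conjugates the coefficients. We call $p$ {\em Hermitian} if $p=p^*$. Examples are $x_0x_1+x_1x_0$ and ${\rm i}(x_0x_1-x_1x_0)$. The Hermitian elements are a real form of the complex space $\F_d$. We write
\[
\hat p=p(\Lambda_0,\Lambda_1,\dots),\qquad
\check p=p(\Lambda_0^\dagger,\Lambda_1^\dagger,\dots),
\]
so that $\check p=\hat p^{\,\dagger}$ for Hermitian $p$.

The family {\em passes test} $T_d$ if $\hat p$ is diagonalizable with real spectrum for every Hermitian $p\in\F_d$. In other words, each of these composite operators must have a metric {\em of its own}. A compatible family passes all tests. Passing $T_d$ is invariant under similarity, and it is inherited by invariant subspaces and by quotients.

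\section{The spectral compatibility conditions\label{s3}}

\subsection{The case of a non-degenerate observable\label{s31}}

\begin{thm}\label{t1}
Let $\Lambda_0$ have $N$ distinct eigenvalues. Then the family is compatible if and only if it passes $T_4$.
\end{thm}

Only sufficiency needs a proof. Throughout this subsection we assume $T_4$ and $N\ge2$. We choose a basis in which $\Lambda_0=A=\diag(a_1,\dots,a_N)$, with distinct real $a_i$. As in \cite{AA,AV}, our tools are the adjugate matrix and the factorization of a determinant.

\begin{lemma}\label{l1}
For all $p\in\F_2$, $q\in\F_1$ and all indices $i,j$,
\begin{equation}
\hat q_{ij}\,(\adj\hat p)_{ji}=\check q_{ij}\,(\adj\check p)_{ji}.
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
For Hermitian $r\in\F_4$ the determinant of $\hat r$ is real, so $\det\hat r=\det\check r$. This is a polynomial identity in the coefficients of $r$, and it therefore holds on all of $\F_4$. Its derivative in the direction $q$ is
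\[
\tr(\hat q\,\adj\hat r)=\tr(\check q\,\adj\check r).
\]
Take $r=(x_0-a_i)\,p\,(x_0-a_j)$. The adjugate reverses products, and $\adj(A-a_i)=c_i\,e_ie_i^T$ with $c_i\ne0$. Hence $\adj\hat r=c_ic_j(\adj\hat p)_{ji}\,e_je_i^T$. The same formula holds for $\check r$ and $\check p$ because $A=A^\dagger$. This gives (\ref{key}).
\end{proof}

The choice $p=1$, $i=j$ shows that every $\Lambda_k$ has a real diagonal. Next we examine the other elements.

\begin{lemma}\label{l2}
If $B=\Lambda_k$, $i\ne j$ and $B_{ij}\ne0$, then $B_{ij}B_{ji}>0$.
\end{lemma}

\begin{proof}
For real $\varepsilon$ and $t$, the matrix
\[
P=(A-a_i)(A-a_j)+\varepsilon B+tA
\]
is diagonalizable with real spectrum. For small $\varepsilon,t,\lambda$ the block of $P-\lambda$ complementary to the indices $i,j$ is invertible. Its Schur complement is analytic in $(\varepsilon,t,\lambda)$ and has the form
\[
S=\begin{pmatrix}S_{ii}&S_{ij}\\ S_{ji}&S_{jj}\end{pmatrix}
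=\begin{pmatrix}
\varepsilon B_{ii}+ta_i-\lambda&\varepsilon B_{ij}\\
\varepsilon B_{ji}&\varepsilon B_{jj}+ta_j-\lambda
\end{pmatrix}+O(\varepsilon^2).
\]

Suppose first that $B_{ji}\ne0$. Choose real $\tau,\mu_0$ with $B_{ii}+\tau a_i=B_{jj}+\tau a_j=\mu_0$, and put $t=\varepsilon\tau$, $\lambda=\varepsilon\mu$. As $\varepsilon\to0$,
\[
\varepsilon^{-2}\det S\to(\mu-\mu_0)^2-B_{ij}B_{ji}
\]
locally uniformly in $\mu\in\C$. By Hurwitz's theorem the limit has only real zeros. Thus $B_{ij}B_{ji}>0$.

Suppose now that $B_{ji}=0$. Equation (\ref{key}) with $q=x_k$ gives $(\adj\hat p)_{ji}=0$ for every $p\in\F_2$. Since $S^{-1}$ is a block of $(P-\lambda)^{-1}$ wherever the latter exists, $S_{ji}$ vanishes identically. The equations $S_{ii}=0$ and $S_{jj}=0$ then define two analytic eigenvalues of $P$,
\[
\lambda_i=\varepsilon B_{ii}+ta_i+O(\varepsilon^2),\qquad
\lambda_j=\varepsilon B_{jj}+ta_j+O(\varepsilon^2).
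\]
Both are real for real $\varepsilon,t$. Because $a_i\ne a_j$, the implicit function theorem provides a real $t=O(\varepsilon)$ at which they coincide. There $\det S=S_{ii}S_{jj}$ has a double zero in $\lambda$. But $S_{ij}\ne0$ for small $\varepsilon\ne0$, so the kernel of $P-\lambda_i$ is only one-dimensional. This contradicts the diagonalizability of $P$.
\end{proof}

Join $i\ne j$ by an edge if $(\Lambda_k)_{ij}\ne0$ for some $k$. By Lemma \ref{l2} this relation is symmetric, so the family is a direct sum over the connected components of the graph. Each summand passes $T_4$, and one-dimensional summands are trivially compatible. We may therefore assume that the graph is connected.

\begin{lemma}\label{l3}
There is a $p\in\F_2$ with $\det\hat p=0$ and $(\adj\hat p)_{ii}\ne0$ for all $i$.
\end{lemma}

\begin{proof}
Regard $\Delta(p)=\det\hat p$ as a polynomial on the vector space $\F_2$. It vanishes at $u_i=x_0-a_i$, where its derivative in the direction $1$ is nonzero. Hence exactly one irreducible factor $\Delta_i$ of $\Delta$ vanishes at $u_i$.

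The polynomial $\Delta$ vanishes on the whole plane $\{u_i(\alpha+\beta x_0):\alpha,\beta\in\C\}$, and so does one of its irreducible factors. As the plane contains $u_i$, that factor is $\Delta_i$. Consequently both $\Delta_i$ and $\Delta_j$ vanish at $r=u_iu_j$.

Let $i,j$ be joined by an edge, with $B=\Lambda_k$ and $B_{ij}\ne0$. Then
\[
\Delta(r+q)=c\,(\hat q_{ii}\hat q_{jj}-\hat q_{ij}\hat q_{ji})+O(\|q\|^3),
\qquad c\ne0 .
\]
For $q=\alpha+\beta x_0+\gamma x_k$, the numbers $\hat q_{ii},\hat q_{jj},\gamma$ are independent coordinates. In them the bracket equals $\hat q_{ii}\hat q_{jj}-\gamma^2B_{ij}B_{ji}$, a quadratic form of rank three. If $\Delta_i$ and $\Delta_j$ were not proportional, their product would divide $\Delta$. The quadratic term would then be a product of two linear forms and would have rank at most two. So they are proportional.

By connectedness, all of the $\Delta_i$ are proportional to $\Delta_1$. The polynomial $(\adj\hat p)_{ii}$ is nonzero at $u_i$, so it is not divisible by $\Delta_1$. Being prime, $\Delta_1$ does not divide $\prod_i(\adj\hat p)_{ii}$ either. By the Nullstellensatz this product is nonzero at some zero of $\Delta_1$.
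\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $p$ from Lemma \ref{l3}. Since $\det\check p=\det\hat p=0$, both adjugates have rank at most one:
\[
(\adj\hat p)_{ji}=\psi_j\chi_i,\qquad(\adj\check p)_{ji}=\psi'_j\chi'_i .
\]
Equation (\ref{key}) with $q=1$ gives $\psi_i\chi_i=\psi_i'\chi_i'\ne0$. Put $\theta_i=\psi_i'/\psi_i=\chi_i/\chi_i'$. Dividing (\ref{key}) with $q=x_k$ by $\psi_j\chi_i'$, we obtain
\[
\theta_i\,(\Lambda_k)_{ij}=(\Lambda_k^\dagger)_{ij}\,\theta_j .
\]
Along an edge this implies $\theta_i/\theta_j=\overline{B_{ij}B_{ji}}/|B_{ij}|^2$, which is positive by Lemma \ref{l2}. Hence $\Theta=\diag(\theta_i/\theta_1)$ is positive definite and satisfies (\ref{qh}).
\end{proof}

\subsection{The case of arbitrary spectra\label{s32}}

Without non-degeneracy one could test enough polynomials to span the algebra generated by the family. Shitov's bound \cite{Shitov} on the length of a matrix algebra would lead to degrees of order $N\log N$. A linear bound can be proved without spanning the algebra.

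\begin{thm}\label{t2}
A family of $N$ by $N$ matrices is compatible if and only if it passes $T_{2N-1}$.
\end{thm}

We use a standard fact about weighted automata \cite{Sch}:
\begin{quote}
$(*)$ If $M_k$ are $n$ by $n$ matrices and $\br u|p(M_0,M_1,\dots)|v\kt=0$ for all $p\in\F_{n-1}$, then the same holds for all $p\in\F$.
\end{quote}
Indeed, the spaces $\{p(M_0,M_1,\dots)v:p\in\F_d\}$ grow strictly with $d$ until they become constant. The trace form in step (b) below is also a classical device, cf.\ \cite{PS}.

\begin{proof}
Assume $T_d$ with $d=2N-1$. We use induction on $N$, the case $N=1$ being trivial.

(a) {\em All Hermitian polynomials have real spectra.} Fix $v$ and consider the real subspace ${\cal R}=\{\hat pv:p=p^*\in\F_d\}$. Suppose that ${\rm Re}\br u|y\kt=0$ for all $y\in{\cal R}$. Then
\[
\br u|\hat p|v\kt+\br v|\check p|u\kt=0
\]
for Hermitian $p\in\F_d$, and by linearity on all of $\F_d$. This is a matrix element for the $2N$ by $2N$ matrices $\Lambda_k\oplus\Lambda_k^\dagger$, so by $(*)$ it vanishes on $\F$. Since $u$ was any vector real-orthogonal to ${\cal R}$, we get $\hat pv\in{\cal R}$ for Hermitian $p$ of any degree. Choosing $v$ to be an eigenvector of $\hat p$, we see that its eigenvalue also belongs to a tested operator. It is therefore real.

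(b) {\em Irreducible families.} By Burnside's theorem, $p\mapsto\hat p$ maps onto all $N$ by $N$ matrices. By (a), the form $(p,q)=\tr\widehat{p^*q}$ is Hermitian. For $p=p_1+{\rm i}p_2$ with Hermitian $p_1,p_2$ we have
\[
(p,p)=\tr\hat p_1^{\,2}+\tr\hat p_2^{\,2}\ge0 .
\]
The form depends on $q$ only through $\hat q$, and by symmetry on $p$ only through $\hat p$. On matrices it is non-degenerate, because $\widehat{p^*}$ is arbitrary. It is thus an inner product, for which left multiplication by $\Lambda_k$ is self-adjoint.

In an orthonormal basis of matrices $Y_\alpha$ we have $\Lambda_kY_\alpha=\sum_\beta m_{\beta\alpha}Y_\beta$ with $m$ Hermitian. The matrix $G=\sum_\alpha Y_\alpha Y_\alpha^\dagger$ is positive definite, and $\Lambda_kG=\sum m_{\beta\alpha}Y_\beta Y_\alpha^\dagger$ is Hermitian. Hence $\Theta=G^{-1}$ is a shared metric.

(c) {\em Reducible families.} Apply the induction hypothesis to a nontrivial invariant subspace and to the quotient. After a similarity,
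\[
\hat p=\begin{pmatrix}\pi_1(p)&\delta(p)\\0&\pi_2(p)\end{pmatrix}
\]
with all $\pi_1(x_k)$ and $\pi_2(x_k)$ Hermitian. Fix vectors $u,v$ in the first and second block, respectively.

Let $p\in\F_d$ be Hermitian, with $\pi_1(p)u=0$ and $\pi_2(p)v=0$. As $\hat p$ is diagonalizable, $v$ lifts to its kernel. Thus $\delta(p)v$ lies in the range of $\pi_1(p)$, and $\br u|\delta(p)|v\kt=0$. It follows that, on the Hermitian part of $\F_d$, the number $\br u|\delta(p)|v\kt$ is a real-linear function of $\pi_1(p)u$ and $\pi_2(p)v$. Hence there are vectors $u',u'',v',v''$ such that
\[
\br u|\delta(p)|v\kt+\br u|\pi_1(p)|u'\kt+\br v'|\pi_2(p)|v\kt
+\br u''|\pi_1(p)|u\kt+\br v|\pi_2(p)|v''\kt=0 .
\]
The first three terms form one matrix element of $\hat p$. The last two form one of $\pi_1(p)\oplus\pi_2(p)$. The total size is $2N$, so by linearity and $(*)$ the relation holds on $\F$.

Since $u,v$ were arbitrary, $\delta(p)=0$ whenever $\pi_1(p)$ and $\pi_2(p)$ both vanish. The algebra generated by the family is therefore isomorphic to the matrix $*$-algebra $(\pi_1\oplus\pi_2)(\F)$, which is semisimple. The invariant subspace thus has an invariant complement, and the family is similar to the Hermitian family $\pi_1(x_k)\oplus\pi_2(x_k)$.
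\end{proof}

\section{Spectral tests and their failures\label{s4}}

\subsection{Illustration: $N=3$\label{s41}}

Lax's phenomenon shows that $T_4$ cannot be replaced by $T_1$ in Theorem \ref{t1}. Take the real spin-one matrices $J_z,J_x$ and put $A=J_z$, $B=J_x+\varepsilon e_1e_3^T$. For small real $\varepsilon\ne0$, all of the real matrices $A\cos\varphi+B\sin\varphi$ keep three distinct real eigenvalues. A metric for $A$ is diagonal, however, and no diagonal metric allows $B_{13}\ne0=B_{31}$.

\subsection{Matrix models passing any prescribed test\label{s42}}

\begin{thm}\label{t3}
For every $d\ge2$ there are real matrices $A,B$ of size $N=25d^2$ which pass $T_d$ but fail $T_{3d+1}$, and are therefore incompatible. The matrix $A$ is diagonal, and $B=B^2$ can be taken arbitrarily close to an orthogonal projector.
\end{thm}

The eigenvectors of low-degree polynomials in our $A$ and $B$ will be rational functions of low degree. We use an indefinite form which is positive on all such functions. The choice of this form is modelled on Choi's positive maps which are not completely positive \cite{Choi}.

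\begin{proof}
(a) {\em The indefinite form.} Put $K=5d$, and view $s\in\C^K$ as a function of $j=1,\dots,K$. For a nonzero polynomial $g$ of degree at most $2d$, let
\[
{\cal S}_g=\{s:\ g(j)s_j=h(j)\mbox{ for all $j$, for some polynomial $h$ with }\deg h\le3d-2\}.
\]
This subspace contains the functions $j^m$ with $0\le m\le d-2$. In particular it contains the constant unit vector $\xi=K^{-1/2}(1,\dots,1)$.

The union ${\cal C}$ of all ${\cal S}_g$ is a closed cone. Indeed, $g(j)s_j=h(j)$ is a system of $K$ homogeneous equations for the $K$ coefficients of $(g,h)$, and $g=0$ forces $h=0$. So ${\cal C}$ is the zero set of a determinant.

Choose a real polynomial $Z(t)=c_1t^{3d-1}+c_0$ such that $z_j=Z(j)$ is a unit vector orthogonal to $\xi$. Then $z\notin{\cal C}$, since otherwise $gZ-h$ would be a nonzero polynomial of degree less than $K$ with $K$ zeros. Hence
\[
\kappa=\max\{|\br z|s\kt|:\ s\in{\cal C},\ \|s\|=1\}<1 .
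\]
Fix $\mu>1$ with $\mu\kappa^2<1$, and put $\eta=I-\mu zz^\dagger$.

(b) {\em The model.} Define
\[
v_j=e_j-\br\xi|e_j\kt\,\xi,\qquad
X_j=v_j\xi^\dagger+\xi v_j^\dagger\eta,\qquad
E_j=K^{-1}I+\varepsilon X_j ,
\]
so that $\sum_jE_j=I$. The Hilbert space consists of the $K$-plets $\psi=(\psi_1,\dots,\psi_K)$ with $\psi_j\in\C^K$. Put $Jx=(x,\dots,x)$ and $L\psi=\sum_jE_j\psi_j$, and set
\[
(A\psi)_j=j\,\psi_j,\qquad B=JL .
\]
Since $LJ=I$, we have $B^2=B$. At $\varepsilon=0$ this projector is orthogonal.

Let $\varepsilon>0$. Because $\sum_j z_j=0$,
\[
B\,Z(A)\,B\,J=\varepsilon J\sum_jz_jX_j=\varepsilon J\left(z\xi^\dagger+(1-\mu)\xi z^\dagger\right).
\]
Thus $BZ(A)B$ has the eigenvalues $\pm{\rm i}\varepsilon\sqrt{\mu-1}$, and $T_{3d+1}$ fails.

(c) {\em Auxiliary metrics.} For real $g$ put $\theta=\eta+\tau\Pi$, where $\Pi$ is the orthogonal projector on ${\cal S}_g^\perp$. If the components of $x$ in ${\cal S}_g$ and ${\cal S}_g^\perp$ have norms $\alpha$ and $\beta$, then
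\[
\br x|\theta|x\kt\ge\alpha^2+(1+\tau)\beta^2-\mu(\kappa\alpha+\beta)^2 .
\]
As $\mu\kappa^2<1$, we can fix $\tau>0$ and $c>0$, {\em independently of $g$}, so that $cI\le\theta\le(1+\tau)I$. For all sufficiently small $\varepsilon>0$ it follows that
\begin{equation}
{\rm Re}\,\br x|\theta E_j|x\kt>0\qquad\mbox{for all real $g$, all $j$ and all }x\ne0 .
\label{pos}
\end{equation}

For real $s\in{\cal S}_g$, the vector $v=\sum s_jv_j=s-\br\xi|s\kt\xi$ lies in ${\cal S}_g$. Therefore $\theta\sum s_jX_j=\eta v\xi^\dagger+\xi v^\dagger\eta$ is Hermitian. Since ${\cal S}_g$ is spanned by its real elements,
\begin{equation}
\sum_js_j\,(E_j^\dagger\theta-\theta E_j)=0\qquad\mbox{for all }s\in{\cal S}_g .
\label{loc}
\end{equation}

(d) {\em Verification of $T_d$.} For Hermitian $p\in\F_d$ we can write
\[
P=p(A,B)=f(A)+\sum_{m,n=0}^{d-1}A^mJ\,C_{mn}\,LA^n .
\]
Here $f$ is a real polynomial of degree at most $d$. Each $C_{mn}$ is a linear combination of products, possibly empty, of the matrices $LA^lJ=\sum_jj^lE_j$ with $l\le d-2$. By (\ref{loc}), each of these factors has $\theta$ as a metric. Reversing the words and using $p=p^*$ gives
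\begin{equation}
C_{mn}^\dagger\,\theta=\theta\,C_{nm}\qquad\mbox{for every real }g.
\label{cc}
\end{equation}

Suppose that $P$ fails the test. Then $P\psi=\lambda\psi$ for some $\psi\ne0$, where either $\lambda$ is not real or $\psi$ lies in the range of $P-\lambda$. In components,
\[
(f(j)-\lambda)\psi_j+y(j)=0,\qquad y(t)=\sum_{m,n}t^m\,C_{mn}LA^n\psi .
\]
If $f-\lambda$ is not the zero polynomial, choose $g=(f-\lambda)(f-\bar\lambda)$. Then $g(j)\psi_j=-(f(j)-\bar\lambda)y(j)$ is a polynomial in $j$ of degree at most $2d-1$. If $f\equiv\lambda$, choose $g=1$. In this case $\lambda$ is real, so $\psi$ lies in the range of $P-\lambda$, and $\psi_j$ is a polynomial in $j$ of degree at most $d-1$.

In both cases, every coordinate of the function $j\mapsto j^m\psi_j$ belongs to ${\cal S}_g$ for $m\le d-1$. Define $\phi_j=E_j^\dagger\theta\psi_j$. Applying (\ref{loc}) to each coordinate gives $J^\dagger A^m\phi=\theta LA^m\psi$. With (\ref{cc}) we obtain
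\[
(P^\dagger\phi)_j=f(j)\phi_j+\sum_{m,n}j^nE_j^\dagger C_{mn}^\dagger\theta LA^m\psi
=E_j^\dagger\theta\,\bigl(f(j)\psi_j+y(j)\bigr)=\lambda\phi_j .
\]
By (\ref{pos}), $\br\phi|\psi\kt=\sum_j\br\psi_j|\theta E_j|\psi_j\kt\ne0$. The relation $\bar\lambda\br\phi|\psi\kt=\br\phi|P|\psi\kt=\lambda\br\phi|\psi\kt$ shows that $\lambda$ is real. But then $\phi$ is orthogonal to the range of $P-\lambda$, which therefore cannot contain $\psi$. Both alternatives are excluded.
\end{proof}

\subsection{A compact-operator model passing all tests\label{s43}}

In $\ell^2$, with basis $e_1,e_2,\dots$, consider
\begin{equation}
Ae_k=k^{-1}e_k,\qquad B=|u\kt\br v|,\qquad u_k=8^{-k},\quad v_k=2^{-k}.
\label{inf}
\end{equation}
The eigenvalues of $A$ are non-degenerate.

\begin{thm}\label{t4}
Every Hermitian polynomial in the operators (\ref{inf}) has a bounded metric with bounded inverse. Nevertheless, the only bounded solution of (\ref{qh}) for the pair $A,B$ is $\Theta=0$.
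\end{thm}

\begin{proof}
A solution of (\ref{qh}) commutes with $A$, so $\Theta=\diag(\theta_k)$. The equation for $B$ reads $v_ju_k\theta_k=\theta_ju_jv_k$. Thus $\theta_k=c\,4^k$, which is bounded only for $c=0$.

A Hermitian polynomial of degree at most $d$ takes the form
\[
P=f(A)+\sum_{m,n<d}c_{mn}A^m|u\kt\br v|A^n ,
\]
with $f$ real and $c=(c_{mn})$ Hermitian. We may assume $f(0)=0$. It suffices to show that $P$ is similar to a self-adjoint operator. Put $w_k=4^{-k}$.

Let $f=0$. The matrix $G_{nm}=\br v|A^{n+m}|u\kt=\br A^nw|A^mw\kt$ is positive definite. Hence the span of the $A^mu$ and the orthogonal complement of the $A^nv$ ($m,n<d$) are complementary subspaces. On the second, $P$ vanishes. On the first, its matrix $cG$ is similar to the Hermitian matrix $G^{1/2}cG^{1/2}$.

Let $f\ne0$. After a possible change of sign, the numbers $\alpha_k=f(1/k)$ are eventually positive and decreasing. There is an $M$ such that, for all large $k$,
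\[
\alpha_k\ge k^{-M},\qquad|\alpha_k-\alpha_l|\ge3k^{-M}\quad(l\ne k).
\]
Introduce $R=\diag(2^{-k})$ and the compact self-adjoint operator
\[
h=f(A)+\sum_{m,n<d}c_{mn}A^m|w\kt\br w|A^n .
\]
Since $Rw=u$ and $Rv=w$, we have $PR=Rh$. Fix an orthonormal eigenbasis of $h$. Because $\|(h-\alpha_k)e_k\|=O(4^{-k})$, for each large $k$ this basis contains a vector $\varphi_k$ with eigenvalue $\alpha_k+O(4^{-k})$. These eigenvalues are distinct.

Only finitely many basis vectors are left over. Indeed, $h-f(A)$ has rank at most $d$. By the min-max principle, $h$ has finitely many non-positive eigenvalues, counted with multiplicity. By the same principle, the numbers of eigenvalues of $h$ and of $f(A)$ above $(\alpha_k+\alpha_{k+1})/2$ differ by at most $d$ for every large $k$.

For large $k$, all eigenvalues of $h$ other than that of $\varphi_k$ are consequently at distance at least $k^{-M}$ from $\alpha_k$. With suitable phases this gives $\|\varphi_k-e_k\|=O(k^M4^{-k})$. The eigenvectors $\psi_k=2^kR\varphi_k$ of $P$ then satisfy
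\[
\|\psi_k-e_k\|=2^k\|R(\varphi_k-e_k)\|=O(k^M2^{-k}).
\]
Choose $k_0$ with $\sum_{k>k_0}\|\psi_k-e_k\|^2<1$. The $\psi_k$ with $k>k_0$ form a Riesz basis of a closed subspace of codimension $k_0$. As $R$ has dense range, the $R$-images of the finitely many remaining basis vectors span $\ell^2$ modulo this subspace. Adding $k_0$ suitable ones yields a Riesz basis of eigenvectors of $P$ with real eigenvalues. This provides the required similarity.
\end{proof}

\section{The multi-observable problem\label{s5}}

\subsection{The sufficiency of the $(N+1)$-plets}

For larger families one also needs to know how many observables must be examined together. Counting dimensions in (\ref{qh}) gives a bound of order $N^2$. The exact answer is a Helly-type theorem, analogous to Polyanskii's theorem on common eigenvectors \cite{Pol}.

\begin{thm}\label{t5}
A family of $N$ by $N$ matrices is compatible if every subfamily with at most $N+1$ members is. For no $N\ge2$ can $N+1$ be replaced by $N$.
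\end{thm}

The proof rests on a bound for generating sets. Bounds of this kind go back to Laffey \cite{Laffey} (see also \cite{BF}), and we claim no novelty for the following Hermitian version.

\begin{lemma}\label{l4}
Every set of Hermitian $N$ by $N$ matrices has a subset with at most $N$ members which generates the same unital algebra.
\end{lemma}

\begin{proof}
First let the set be irreducible, with $N\ge2$. For a subset ${\cal U}$, let $n$ be the largest dimension of an irreducible ${\cal U}$-invariant subspace. Start with two non-commuting members, so that $2=|{\cal U}|\le n$. While $n<N$, we enlarge ${\cal U}$ and increase $n$, preserving $|{\cal U}|\le n$. Let $W$ be the isotypic component of an irreducible subspace of dimension $n$. Its orthogonal projector $\Pi$ lies in the algebra generated by ${\cal U}$.

If $W\ne\C^N$, add a member which does not commute with $\Pi$. On some irreducible summand of the enlarged set, $\Pi$ is then neither $0$ nor $I$. That summand has dimension at least $n+1$.

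If $W=\C^N$, the algebra of ${\cal U}$ is $M_n(\C)\otimes I_m$ with $m\ge2$. Write each member of the whole set as an $n$ by $n$ array of $m$ by $m$ blocks. These blocks cannot all commute, since a common eigenvector $y$ would give the invariant subspace $\C^n\otimes y$. Add at most two members containing a non-commuting pair of blocks. The algebra becomes $M_n(\C)\otimes{\cal B}$, with a non-commutative $*$-algebra ${\cal B}$. Thus $n$ grows to at least $2n\ge n+2$. This settles the irreducible case.

In general, let $V_1,\dots,V_r$ be the inequivalent irreducible constituents. A subset generates the whole algebra if they remain irreducible and inequivalent under it. Suppose that ${\cal U}$ achieves this for $V_1,\dots,V_{i-1}$. If $V_i$ is reducible under ${\cal U}$, add at most $\dim V_i$ members making it irreducible. It is inequivalent to its predecessors because it already was so under ${\cal U}$. If $V_i$ is irreducible under ${\cal U}$, it is equivalent to at most one predecessor, by an intertwiner unique up to a factor. One further member destroys this equivalence. Altogether at most $\sum_i\dim V_i\le N$ members are used.
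\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{t5}]
We use induction on the size $M>N+1$ of the family. The first $M-1$ members are compatible, so after a similarity they are Hermitian. Choose generators ${\cal U}$ among them by Lemma \ref{l4}. By hypothesis, ${\cal U}$ and the last member share a metric $\Theta$. For a Hermitian matrix, (\ref{qh}) means commutation with $\Theta$. Hence $\Theta$ commutes with the algebra generated by ${\cal U}$, and it is a metric for all $M$ members.
\end{proof}

\subsection{Illustration: a ring of $N+1$ observables}

Optimality follows from asymmetric hopping on a ring, as in the model of Hatano and Nelson \cite{HN}. With indices modulo $n=N+1\ge3$, put
\[
\Lambda_k=v_kw_k^\dagger,\qquad v_k=e_k-e_{k+1},\qquad w_k=2e_k-e_{k+1}.
\]
All of the ranges lie in the $N$-dimensional subspace $V\subset\C^n$ of vectors with zero coordinate sum. We restrict the operators to $V$.

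A positive diagonal matrix with $\theta_k=2\theta_{k+1}$ is a metric for $\Lambda_k$. Once one bond is omitted, the remaining $N$ conditions can be met together. So any $N$ of the operators are compatible, both on $\C^n$ and on $V$. On the other hand, on either space
\[
\tr(\Lambda_1\Lambda_2\cdots\Lambda_n)=(-1)^n,\qquad
\tr(\Lambda_n\cdots\Lambda_2\Lambda_1)=(-2)^n .
\]
For a compatible family these traces would be complex conjugate. This completes the proof of Theorem \ref{t5}.

\section{Summary\label{s6}}

In the non-degenerate matrix setting of Refs.~\cite{source,Z25}, the absence of a shared metric always has a spectral cause. Some Hermitian polynomial of degree at most four has a non-real eigenvalue or a Jordan block, whatever the dimension and the number of observables.

For arbitrary spectra, let $D(N)$ be the least degree whose test guarantees compatibility in dimension $N$. Padding the model of Theorem \ref{t3} by a zero block and using Theorem \ref{t2}, we obtain
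\[
\sqrt N/5<D(N)\le2N-1\qquad(N\ge100).
\]
At $N=\infty$ even all of the tests together do not guarantee a bounded metric. The number of observables which must be examined jointly is exactly $N+1$.

Two questions remain open. We have not determined whether the optimal degree in Theorem \ref{t1} is two, three or four. Nor have we found the exact order of growth of $D(N)$.

\end{document}
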